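\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bfk}{{\boldsymbol k}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfe}{{\boldsymbol e}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Er}{Er}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf Rank One Superconformal Theories\\[2mm] and Four-Manifolds with $b_2^+=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .6cm

\begin{abstract}
\noindent
This article evaluates the $u$-plane integral of an arbitrary rank one Seiberg-Witten curve, without flavor fluxes, on four-manifolds with $b_2^+=1$ and $H_1=0$. The period point and the point and surface observables are arbitrary. We show that the correlators of all these theories are polynomial in the masses if and only if the simplest Argyres-Douglas theory has a finite conformal limit. We prove this for every blow-up of a manifold with $b_2^-\leq 11$, and hence for every symplectic manifold in this class. The correlators of the Argyres-Douglas and Minahan-Nemeschansky theories are then given by a single residue of a completed mock modular form. We also prove the relation conjectured by Moore and Nidaiev between the $u$-plane integrals of one-flavor SQCD and of its Argyres-Douglas point.
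\end{abstract}

\section{Introduction}

Topological twisting turns a field theory with $\CN=2$ supersymmetry into a probe of smooth four-manifolds \cite{Witten}. For $SU(2)$ gauge theories, Moore and Witten \cite{MW} obtained the correlators from the Seiberg-Witten (SW) solution \cite{SW}; see also \cite{LNS}. They are sums of an integral over the Coulomb branch, the $u$-plane integral, and terms linear in the SW invariants. For $b_2^+=1$ the integral can be evaluated with mock modular forms \cite{MO,KM,KMMN}. The survey \cite{Survey} describes this for theories with a Lagrangian, and names general $\CN=2$ theories as a further direction. The first examples are the rank one theories of Argyres and Douglas (AD) \cite{AD} and of Minahan and Nemeschansky (MN) \cite{MNem}.

Mari\~no, Moore and Peradze \cite{MMP} found that regularity at an AD point imposes sum rules on SW invariants for $b_2^+>1$. The work closest to ours is that of Moore and Nidaiev \cite{MN} on the simplest AD theory, called AD3. For $b_2^+=1$, they expressed the difference of the $u$-plane integrals for two metrics by contour integrals, and found continuous metric dependence. They left open a general contour formula for the integral itself, and the treatment of the other rank one theories. They argued on physical grounds that the conformal limit is finite. They also conjectured a relation with $N_f=1$ SQCD, and proved it for differences between metrics and in the presence of a vanishing chamber. Aspman, Furrer and Manschot \cite{AFM} later found that SQCD correlators on $\mathbb{P}^2$ are polynomial in the masses, and that AD points do not contribute to the integral in a class of examples. The more recent works \cite{FM,FS} concern Lagrangian theories.

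This article establishes the following for four-manifolds with $b_2^+=1$ and $H_1=0$.
\begin{enumerate}
\item The $u$-plane integral of any rank one curve, at any period point, is an explicit finite sum of residues (Theorem \ref{ThmRes}).
\item Finiteness of the AD3 limit is equivalent to a set of sum rules indexed by cusp forms. If these hold, the correlators of every rank one curve reduce to one residue at infinity and are polynomial in the masses (Theorem \ref{ThmMain}).
\item The sum rules hold for all blow-ups of manifolds with $b_2^-\leq 11$, and so for all symplectic manifolds (Theorem \ref{ThmClass}). Simple type is not assumed.
\item The relation between $N_f=1$ SQCD and AD3 conjectured in \cite[Section 5]{MN} holds for every metric, without assuming the sum rules (Theorem \ref{ThmAD}).
\end{enumerate}
This gives closed formulas for the three AD and three MN theories with arbitrary masses. To our knowledge, the MN correlators had not been determined on these manifolds.

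As in \cite{MN}, we define the correlators by the low energy formulas of \cite{MW}. That these agree with an ultraviolet path integral is physical input. Everything else is proved from the definition and the results quoted.

Section \ref{Setup} introduces the manifolds, curves and correlators. Section \ref{Eval} evaluates the integral, and Section \ref{Limits} treats conformal limits. Section \ref{Overview} applies the results to individual theories.

\section{Four-manifolds and rank one Coulomb branches}
\label{Setup}

\subsection{The lattice and Seiberg-Witten invariants}

Let $X$ be a closed, connected, oriented, smooth four-manifold with $H_1(X,\mathbb{Z})=0$ and $b_2^+=1$. We set $n=b_2^-$, so that $\sigma=1-n$ and $\chi=3+n$. Let $L=H^2(X,\mathbb{Z})$, with intersection form $B$, and let $K\in L$ be characteristic. A period point is a vector $J$ in the forward cone of $L\otimes\mathbb{R}$ with $J^2=1$.

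For two period points and any norm on $L\otimes\mathbb{R}$, there is a $c>0$ such that
\be
\label{cone}
B(\bfk,J)\,B(\bfk,J')\leq 0\quad\Longrightarrow\quad -\bfk^2\geq c\,\|\bfk\|^2 .
\ee
Indeed, such a $\bfk$ is orthogonal to a point of the segment from $J$ to $J'$, which is a compact set of vectors of positive square.

We label Spin$^c$ structures by $\bfk\in L+K/2$, where $2\bfk$ is the first Chern class. All sums over $\bfk$ run over this set. The monopole moduli space has virtual dimension $2\nu(\bfk)$, with
\be
\nu(\bfk)=\tfrac12\bfk^2-\tfrac18\sigma-1\in\mathbb{Z}.
\ee
For $\nu(\bfk)\geq0$ there are two invariants $\SW^\pm(\bfk)$, for the chambers $\pm B(\bfk,J)>0$. We choose signs such that the wall-crossing formula reads $\SW^+-\SW^-=1$ \cite{OT}. With $\sgn 0=0$, put
\be
\label{SWJ}
\SW^J(\bfk)=\tfrac12\left(\SW^+(\bfk)+\SW^-(\bfk)\right)+\tfrac12\sgn B(\bfk,J),
\ee
and put $\SW^J(\bfk)=0$ if $\nu(\bfk)<0$. We use three further standard facts.
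\begin{itemize}
\item $\SW^J(-\bfk)=-\SW^J(\bfk)$, and $\SW^J$ has finite support if $J$ is the period point of a metric \cite{Morgan}. By (\ref{cone}), the support is then finite for all $J$.
\item For a blow-up $X\#\overline{\mathbb{P}}{}^2$ with exceptional class $\bfe$, one has $\SW^\pm(\bfk+l\bfe)=\SW_X^\pm(\bfk)$ whenever $l\in\mathbb{Z}+\frac12$ and $\nu(\bfk+l\bfe)\geq0$ \cite{Blowup}.
\item $\SW^J$ vanishes for $\mathbb{P}^2$, which has positive scalar curvature. It therefore vanishes for the blow-ups of $\mathbb{P}^2$ if $J$ is the class of a line.
\end{itemize}

\subsection{Seiberg-Witten curves}

By a rank one curve we mean a pair of polynomials $f,g\in\mathbb{C}[u]$, not both constant, with $\Delta=(f^3-g^2)/1728$ not identically zero. Its Weierstrass invariants are $g_2=f/12$ and $g_3=g/216$. Away from the zeros of $\Delta$, the effective coupling $\tau\in\mathbb{H}$ and the period $\omega\propto da/du$ are determined up to $SL_2(\mathbb{Z})$ by
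\be
\label{fg}
f=\omega^{-4}E_4(\tau),\qquad g=\omega^{-6}E_6(\tau),\qquad \Delta=\omega^{-12}\eta(\tau)^{24}.
\ee
Here $E_2,E_4,E_6$ denote the Eisenstein series with constant term 1. We write $q=e^{2\pi i\tau}$ and $y={\rm Im}\,\tau$. If $F$ transforms with weight $w$, then $\omega^{-w}F$ is single-valued in $u$.

The \emph{special points} are the zeros of $\Delta$ and $u=\infty$. A special point $p$ is a \emph{cusp} if $j=f^3/\Delta$ has a pole there. Near a cusp we use the duality frame with $\tau\to\tau_p=i\infty$. At any other special point, $\tau$ tends to a value $\tau_p\in\mathbb{H}$. If $f$ and $g$ are coprime, all zeros of $\Delta$ are cusps, and $q$ and $\omega^{\pm2}$ are holomorphic at each of them.

Let $r=\max(\frac14\deg f,\frac16\deg g)$, and let $(f_\infty,g_\infty)$ be the limit of $(u^{-4r}f,u^{-6r}g)$ at infinity. The \emph{type} of the curve consists of $r$, $(f_\infty,g_\infty)$ and $\deg\Delta$. We denote the leading coefficient of $\Delta$ by $\delta$. It is fixed by the type if $\tau_\infty\in\mathbb{H}$.

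Table \ref{Tab} lists the seven interacting superconformal theories whose generic deformation has only simple zeros of $\Delta$. The subleading coefficients of $f$ and $g$ are polynomials in the masses and relevant couplings \cite{SW,AD,MNem}, all of which we call masses. Other examples are asymptotically free SQCD, with $r=\frac12$, and the Kaluza-Klein theories of \cite{CM}, with $r=1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Theory & Conformal $(f,g)$ & $r$ & Dimension $D$ of $u$ & $\tau_\infty$\\
\hline
$H_0$ (AD3) & $(0,u)$ & $1/6$ & $6/5$ & $\rho$\\
$H_1$ & $(u,0)$ & $1/4$ & $4/3$ & $i$\\
$H_2$ & $(0,u^2)$ & $1/3$ & $3/2$ & $\rho$\\
$N_f=4$ & $(f_\infty u^2,g_\infty u^3)$ & $1/2$ & $2$ & any\\
${\rm MN}_6$ & $(0,u^4)$ & $2/3$ & $3$ & $\rho$\\
${\rm MN}_7$ & $(u^3,0)$ & $3/4$ & $4$ & $i$\\
${\rm MN}_8$ & $(0,u^5)$ & $5/6$ & $6$ & $\rho$\\
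\hline
\end{tabular}
\caption{The conformal curves, with $\rho=e^{2\pi i/3}$ and $D=1/(1-r)$. The $H_N$ are the AD theories, and ${\rm MN}_N$ has the exceptional flavor group of rank $N$.}
\label{Tab}
\end{table}

\subsection{Correlation functions}

Let $\Er(t)=2\int_0^te^{-\pi s^2}ds$. For $\bfx\in L\otimes\mathbb{C}$, define
\be
\begin{split}
\CT_\bfk&=(-1)^{B(\bfk-K/2,K)}\,\eta^{3\sigma}\,q^{-\bfk^2/2}\,e^{B(\bfk,\bfx)+E_2\bfx^2/24},\\
\CE^J_\bfk&=\Er\left(\sqrt{2y}\;B\Big(\bfk+\frac{\bfx}{4\pi y},J\Big)\right),
\end{split}
\ee
and
\be
\Psi^J=\frac12\sum_\bfk\frac{\partial\CE^J_\bfk}{\partial\bar\tau}\,\CT_\bfk,\qquad
\CS^J=\sum_\bfk\SW^J(\bfk)\,\CT_\bfk .
\ee
A different choice of $K$ changes only an overall sign. A subscript $d$ denotes the part of degree $d$ in the Taylor expansion in $\bfx$, and throughout we set
\be
w=d+2-n .
\ee
The substitution $\bfk\to-\bfk$ shows that $\Psi^J_d$ and $\CS^J_d$ vanish for odd $w$, so we take $w$ even. Note that $q^{\nu(\bfk)+1}\CT_{\bfk,d}$ is holomorphic for $|q|<1$. We write $A\equiv A'$ if two Laurent series in $q$ have the same terms with negative exponent.

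For a polynomial $P(u)$, the correlator of $P(u)$ with the degree $d$ part of the exponentiated surface observable is $Z^J_d[P]=\Phi^J_d[P]+Z^J_{\SW,d}[P]$, where
\begin{align}
\Phi^J_d[P]&=\frac1{2\pi i}\int_{\mathbb{C}}P\,\omega^{-w}\,\Psi^J_d\;d\bar\tau\wedge du,\label{Phi}\\
Z^J_{\SW,d}[P]&=\sum_{\Delta(p)=0}\Res_{u=p}\,P\,\omega^{-w}\,\CS^J_d\,du.\label{ZSW}
\end{align}
The integral is defined by removing shrinking discs around the special points. Their boundaries are curves of constant $y$ at cusps, and circles in $u-p$ or $1/u$ otherwise. In (\ref{ZSW}), $f$ and $g$ are assumed to be coprime.

Up to normalization, these are the formulas of \cite{MW} with 't Hooft flux $w_2(X)$ and no flavor flux, as given in \cite[Eqs.\ (3.1)--(3.7), (4.4)]{MN}. To compare, note that the gravitational couplings combine into $\omega^{1-\chi/2}\Delta^{\sigma/8}=\omega^{n-2}\eta^{3\sigma}$. The remaining $\omega^{-d}$ appears because a surface $\Sigma$ enters through $-i\Sigma\,du/da$. The part of the contact term that is polynomial in $u$ is absorbed in $P$, and the sign $(-1)^{\nu(\bfk)}$ is absorbed in our convention for $\SW^\pm$. At a multiple zero of $\Delta$, (\ref{ZSW}) is the limit of the contributions of the colliding simple zeros.

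Finally, introduce
\be
\label{sigma}
\begin{split}
\theta(s)&=\sum_{l\in\mathbb{Z}+\frac12}(-1)^{l-\frac12}q^{l^2/2}e^{ls},\\
\varsigma(s)&=\frac{e^{-E_2s^2/24}\,\theta(s)}{\eta^3}=s-\frac{E_4}{24}\frac{s^5}{5!}+\frac{E_6}{36}\frac{s^7}{7!}+\dots
\end{split}
\ee
The function $\varsigma$ is a rescaled Weierstrass sigma function. Its coefficient of $s^N$ is a holomorphic modular form of weight $N-1$. On a blow-up, with the same $J$ and with argument $\bfx-s\bfe$, the sum over $\bfk$ factorizes:
\be
\label{blowup}
\Psi^J_{X\#\overline{\mathbb{P}}{}^2}=\Psi^J_X\,\varsigma(s),\qquad
\CS^J_{X\#\overline{\mathbb{P}}{}^2}\equiv\CS^J_X\,\varsigma(s).
\ee
The correlators of $X$ are thus the terms linear in $s$ of those of its blow-up. If $L$ is even, we replace $X$ by its blow-up.

From now on, $L$ is therefore odd. It has an orthogonal basis $J_0,\bfe_1,\dots,\bfe_n$, with $J_0$ a period point and $\bfe_a^2=-1$. We take $K=J_0+\sum_a\bfe_a$ and write $\bfx=x_0J_0-\sum_ax_a\bfe_a$.

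\section{Evaluation of the $u$-plane integral}
\label{Eval}

\subsection{A modular anti-derivative}

As in \cite{KM,KMMN,AFM}, we build an anti-derivative of $\Psi^J$ from Zwegers' functions \cite{Zw}. Let
\be
M(\tau,s)=\frac{\eta^3\,e^{E_2s^2/24}}{\theta(s/2)}\sum_{l\in\mathbb{Z}}\frac{(-1)^l\,q^{l(l+1)/2}\,e^{(2l-1)s/4}}{1-q^l\,e^{-s/2}}-\frac4{s^2}.
\ee
The first term is $i\eta^3e^{E_2s^2/24}\mu(\frac{is}{4\pi},-\frac{is}{4\pi};\tau)$, with $\mu$ the Appell-Lerch sum of \cite{Zw}. It is even in $s$, because $\mu$ is symmetric, and its polar part at $s=0$ is $4/s^2$. Hence $M$ is regular at $s=0$. Its Taylor coefficients are holomorphic for $|q|<1$, and expanding the terms $l=0,\pm1$ gives
\be
\label{M0}
M(\tau,0)=\tfrac1{12}-4q+O(q^2).
\ee
We now set $\widehat G^J=G^J+R^J$, with
\be
\label{GR}
\begin{split}
G^J&=M(\tau,x_0)\prod_{a=1}^n\varsigma(x_a)+\frac12\sum_\bfk\big(\sgn B(\bfk,J)-\sgn B(\bfk,J_0)\big)\,\CT_\bfk,\\
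R^J&=\frac12\sum_\bfk\big(\CE^J_\bfk-\sgn B(\bfk,J)\big)\,\CT_\bfk .
\end{split}
\ee

\begin{lemma}
\label{LemG}
(a) $G^J_d$ is holomorphic for $0<|q|<1$ and meromorphic at $q=0$, and $G^J_d\equiv\CS^J_d-\CS^{J_0}_d$.

(b) $\widehat G^J_d(\tau,\bar\tau)$ extends to a holomorphic function of independent variables $\tau$ and $\bar\tau$ in the upper and lower half-planes. It is smooth in $J$, and $\partial_{\bar\tau}\widehat G^J_d=\Psi^J_d$.

(c) $\widehat G^J_d$ transforms with weight $(w,0)$ under the action of $SL_2(\mathbb{Z})$ on $(\tau,\bar\tau)$.
\end{lemma}

\begin{proof}
(a) Convergence and meromorphy follow from (\ref{cone}). Only the terms with $\nu(\bfk)\geq0$ have a pole at $q=0$. By (\ref{SWJ}), their coefficients are $\SW^J(\bfk)-\SW^{J_0}(\bfk)$.

(b) For independent variables, $2y=-i(\tau-\bar\tau)$ has positive real part. For ${\rm Re}\,t\geq0$ we have
$|1-\Er(t)|=|2\int_0^\infty e^{-\pi(t+s)^2}ds|\leq|e^{-\pi t^2}|$,
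and the derivatives of $\Er$ are polynomials times $e^{-\pi t^2}$. Put $k_J=B(\bfk,J)$ and $\bfk_-=\bfk-k_JJ$. The $\bfk$-th term of $R^J_d$ is then bounded, locally uniformly, by a polynomial in $\|\bfk\|$ times
$|\exp(-\pi i\tau\bfk_-^2-\pi i\bar\tau k_J^2)|$. This is a decaying Gaussian in $\bfk$, which gives holomorphy and justifies differentiating term by term. The signs cancel in
\be
\label{diff}
\widehat G^J-\widehat G^{J_0}=\frac12\sum_\bfk\big(\CE^J_\bfk-\CE^{J_0}_\bfk\big)\CT_\bfk .
\ee
All $J$-derivatives of these summands obey the same kind of bound, so the sum is smooth in $J$.

(c) For the moment, replace $\bfx$ by $\bfx+\bar\bfx$ inside $\CE_\bfk$. Consider the generators $T:\tau\mapsto\tau+1$ and $S:(\tau,\bfx)\mapsto(-1/\tau,\bfx/\tau)$. Invariance under $T$ is clear. Under $S$, the factor $e^{E_2\bfx^2/24}$ is multiplied by $e^{-i\bfx^2/4\pi\tau}$.

For $J=J_0$, the sum $R^{J_0}$ factorizes, and
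\be
\widehat G^{J_0}=\left(i\eta^3e^{E_2x_0^2/24}\,\tilde\mu\Big(\frac{ix_0}{4\pi},-\frac{ix_0}{4\pi};\tau\Big)-\frac4{x_0^2}\right)\prod_a\varsigma(x_a),
\ee
where $\tilde\mu$ is the completion of $\mu$. By \cite[Theorem 1.11]{Zw}, $S$ multiplies $\eta^3\tilde\mu(z,z';\tau)$ by $\tau^2e^{-\pi i(z-z')^2/\tau}$. The bracket thus has weight 2. Each $\varsigma$ has weight $-1$, so $\widehat G^{J_0}$ has weight $2-n$.

The difference (\ref{diff}) is $\eta^{3\sigma}e^{E_2\bfx^2/24}$ times Zwegers' indefinite theta function of the unimodular lattice $L$, with both characteristics equal to $K/2$ up to sign. By \cite[Proposition 2.7]{Zw}, $S$ multiplies that theta function by a constant times $\tau^{(n+1)/2}e^{i\bfx^2/4\pi\tau}$. Hence $S$ multiplies (\ref{diff}) by $c\,\tau^{2-n}$ for a constant $c\neq0$. Unless (\ref{diff}) vanishes identically, the relation $(ST)^3=S^2$ gives $c^3=c^2$, so $c=1$.

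Now take $d$ holomorphic derivatives in $\bfx$ at $\bfx=\bar\bfx=0$. This removes $\bar\bfx$ and raises the weight to $2-n+d$. The transformation law extends to independent $\tau$ and $\bar\tau$ by the identity theorem.
\end{proof}

In particular, the integrand of (\ref{Phi}) is single-valued for every curve.

\subsection{Contributions of the special points}

At each special point, the variable $\bar\tau$ can be frozen at its limiting value. For a cusp $p$, we let $\widehat G^J_d(\tau,\bar\tau_p)$ stand for $G^J_d(\tau)$. Related local computations for gauge theories appear in \cite{MW,MM,AFM}.

\begin{lemma}
\label{LemLoc}
At every special point $p$, the form
\be
\Omega_p=P(u)\,\omega(u)^{-w}\,\widehat G^J_d(\tau(u),\bar\tau_p)\,du
\ee
is single-valued and meromorphic. As the positively oriented cut-off contour shrinks to $p$,
\be
\frac1{2\pi i}\oint P\,\omega^{-w}\,\widehat G^J_d\big(\tau(u),\overline{\tau(u)}\big)\,du\;\longrightarrow\;\Res_p\Omega_p .
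\ee
\end{lemma}

\begin{proof}
Suppose first that $p$ is a cusp. Then $q$ is holomorphic at $p$, and $\omega^2=fE_6/(gE_4)$ is meromorphic. So $\Omega_p$ is meromorphic, and it remains to show that $R^J_d$ does not contribute. Write
\[
R^J_d=\sum_\bfk\sum_{b=0}^d\beta_{\bfk,b}(y)\,B(\bfx,J)^b\,\CT_{\bfk,d-b},
\]
where $\beta_{\bfk,0}=\frac12(\Er(\sqrt{2y}\,k_J)-\sgn k_J)$, and
$\beta_{\bfk,b}=\frac{1}{2\,b!}(2\pi\sqrt{2y})^{-b}\Er^{(b)}(\sqrt{2y}\,k_J)$ for $b>0$.
Each $\beta_{\bfk,b}$ is constant on the contour and tends to zero as $y\to\infty$, also if $k_J=0$. For a fixed large $y_0$ and all $y\geq y_0$, it is bounded by a polynomial in $\|\bfk\|$ times $e^{-2\pi y_0k_J^2}$.

The integral $\oint P\omega^{-w}\CT_{\bfk,d-b}\,du$ is independent of $y$. Evaluating it at $y_0$ bounds it by a polynomial times $e^{\pi y_0\bfk^2}$. Since $\bfk^2-2k_J^2$ is negative definite, dominated convergence shows that the contribution of $R^J_d$ tends to zero.

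Suppose next that $p$ is not a cusp, and write the local coordinate $u-p$ or $1/u$ as $s^{12}$. For a suitable integer $N$, the pair $(s^{4N}f,s^{6N}g)$ is holomorphic and nonzero at $s=0$. Its discriminant does not vanish there, because $j$ is finite. Therefore $\tau$ is holomorphic in $s$, and $\omega$ is meromorphic. The local monodromy fixes $\tau_p$, and hence $\bar\tau_p$. By Lemma \ref{LemG}(c), $\Omega_p$ is thus single-valued in $u$.

By Lemma \ref{LemG}(b), the integrand pulls back to a convergent series
$\sum c_{a,b}\,s^a\bar s^b\,ds$, with $a$ bounded below and $b\geq0$. The terms with $b=0$ form the pull-back of $\Omega_p$. The integral over $|s|=\epsilon$, divided by $2\pi i$, is $\sum_{b\geq0}c_{b-1,b}\,\epsilon^{2b}$. This tends to $c_{-1,0}$. Dividing by the degree 12 of the covering proves the claim.
\end{proof}

We write $[\,\cdot\,]_{u^{-1}}$ for the coefficient of $u^{-1}$ in the Laurent expansion at infinity.

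\begin{theorem}
\label{ThmRes}
For every $X$, $J$ and rank one curve, the integral (\ref{Phi}) exists and equals
\be
\label{PhiRes}
\Phi^J_d[P]=\Big[P\,\omega^{-w}\,\widehat G^J_d(\tau,\bar\tau_\infty)\Big]_{u^{-1}}-\sum_{\Delta(p)=0}\Res_p\Omega_p .
\ee
If $f$ and $g$ are coprime, then
\be
\label{ZRes}
Z^J_d[P]=\Big[P\,\omega^{-w}\,\widehat G^J_d(\tau,\bar\tau_\infty)\Big]_{u^{-1}}+Z^{J_0}_{\SW,d}[P].
\ee
\end{theorem}

\begin{proof}
By Lemma \ref{LemG}, the integrand of (\ref{Phi}) is the exterior derivative of the single-valued one-form $P\omega^{-w}\widehat G^J_d\,du$. Stokes' theorem and Lemma \ref{LemLoc} give (\ref{PhiRes}). If $f$ and $g$ are coprime, $\omega^{-w}$ is holomorphic at the zeros of $\Delta$, so only negative powers of $q$ contribute there. By Lemma \ref{LemG}(a), the sum over $p$ in (\ref{PhiRes}) equals $Z^J_{\SW,d}[P]-Z^{J_0}_{\SW,d}[P]$.
\end{proof}

\subsection{Dependence on the masses}

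Modular forms below are for $SL_2(\mathbb{Z})$, and may take values in the polynomials of degree $d$ in $\bfx$. A weakly holomorphic form is one that may have a pole at $q=0$.

\begin{lemma}
\label{LemPoly}
Let $\phi$ be a weakly holomorphic modular form of weight $w$, possibly zero, and let $\widehat F=\widehat G^J_d+\phi$. For curves of a fixed type, $[P\,\omega^{-w}\widehat F(\tau,\bar\tau_\infty)]_{u^{-1}}$ is a polynomial in $\delta^{-1}$ and the subleading coefficients of $f$ and $g$.
\end{lemma}

\begin{proof}
Ramanujan's identities give
\be
\label{Ram}
2E_4\,q\partial_qE_6-3E_6\,q\partial_qE_4=-1728\,\eta^{24}.
\ee
Hence the map $(\tau,\omega)\mapsto(f,g)$ of (\ref{fg}) is a local isomorphism. So is $(q,\omega)\mapsto(f,g)$ at $q=0$. Let $N=0$ if $\tau_\infty\in\mathbb{H}$, and otherwise let $N\geq0$ bound the order of the pole of $G^J_d+\phi$. Then $\Delta^N\omega^{-w}\widehat F(\tau,\bar\tau_\infty)$ defines a holomorphic function $\Gamma$ of $(f,g)\in\mathbb{C}^2$ near $(f_\infty,g_\infty)$. Rescaling $\omega$ by $u^r$, we find for large $u$
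\be
\omega^{-w}\widehat F(\tau,\bar\tau_\infty)=u^{r(w+12N)}\,\Delta(u)^{-N}\,\Gamma\big(u^{-4r}f(u),\,u^{-6r}g(u)\big).
\ee
In the arguments of $\Gamma$, each subleading coefficient is multiplied by a strictly negative power of $u$. Only finitely many terms of the Taylor series of $\Gamma$ therefore contribute to a given power of $u$. The coefficients of $\Delta(u)^{-N}$ at infinity are polynomials in $\delta^{-1}$ and the coefficients of $\Delta$.
\end{proof}

\section{Sum rules and conformal limits}
\label{Limits}

\subsection{The sum rules}

By Lemma \ref{LemPoly}, a singularity in the masses can only come from the last term of (\ref{ZRes}). We test this term on the AD3 curve $(f,g)=(m,u)$, whose conformal limit is $m\to0$. For the insertion $u^\ell$, define
\be
\label{alpha}
\alpha=\tfrac14(6\ell+6+w)=\tfrac14(6\ell+d+8-n).
\ee
Rescaling $u$ and $\omega$ shows that $\Phi^J_d[u^\ell]$ and $Z^J_{\SW,d}[u^\ell]$ are proportional to $m^\alpha$ for this curve.

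\begin{theorem}
\label{ThmMain}
The following conditions on $X$ are equivalent.
\begin{enumerate}
\item[(i)] For some $J$, all AD3 correlators $Z^J_d[u^\ell]$ have a finite limit as $m\to0$.
\item[(ii)] For every $d$ and every cusp form $h$ of weight $n-d$,
\be
\label{sumrule}
\sum_\bfk\SW^{J_0}(\bfk)\,\big[h\,\CT_{\bfk,d}\big]_{q^0}=0 .
\ee
\item[(iii)] For every $d$, there is a weakly holomorphic modular form $\phi_d$ of weight $w$ with $\phi_d\equiv\CS^{J_0}_d$.
\item[(iv)] For every $J$ and every type of curve, all $Z^J_d[P]$ are polynomials in $\delta^{-1}$ and the subleading coefficients of $f$ and $g$.
\end{enumerate}
If they hold, then with $\widehat F^J_d=\widehat G^J_d+\phi_d$,
\be
\label{main}
\boxed{\;Z^J_d[P]=\Big[P(u)\,\omega(u)^{-w}\,\widehat F^J_d\big(\tau(u),\bar\tau_\infty\big)\Big]_{u^{-1}}\;}
\ee
for coprime $f$ and $g$. The right hand side also gives the limit of the correlator as $f$ and $g$ acquire common zeros within a fixed type.
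\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The AD3 curve has two finite cusps. Near them,
\[
\omega^2=\pm(E_4/m)^{1/2},\qquad u=\pm m^{3/2}E_6E_4^{-3/2},\qquad
du=\mp864\,m^{3/2}\,\eta^{24}E_4^{-5/2}\,\frac{dq}q,
\]
where the last equation uses (\ref{Ram}). The two residues in (\ref{ZSW}) differ by the sign $(-1)^{\ell+1+w/2}=(-1)^{2\alpha}$. They cancel unless $\alpha\in\mathbb{Z}$, in which case
\be
\label{ADSW}
Z^{J_0}_{\SW,d}[u^\ell]=-1728\,m^\alpha\,\Big[\eta^{24}\,E_6^\ell\,E_4^{-\alpha-1}\,\CS^{J_0}_d\Big]_{q^0}.
\ee
The first term of (\ref{ZRes}) is polynomial in $m$ by Lemma \ref{LemPoly}. So (i) forces (\ref{ADSW}) to vanish for all integers $\alpha\leq-1$. The corresponding forms $\eta^{24}E_6^\ell E_4^{-\alpha-1}$ are exactly the products of $\eta^{24}$ with the monomials in $E_4$ and $E_6$ of weight $n-d-12$. These span the cusp forms of weight $n-d$.

(ii)$\Rightarrow$(iii). This is Serre duality on the modular curve; see \cite[Theorem 3.1]{Bor}. It states that a Laurent series $A$ satisfies $A\equiv\phi$ for a weakly holomorphic form $\phi$ of even weight $w$ if and only if $[hA]_{q^0}=0$ for all cusp forms $h$ of weight $2-w$. Here $2-w=n-d$.

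(iii)$\Rightarrow$(iv). The form $\phi_d$ is a polynomial in $E_4$, $E_6$ and $\eta^{-24}$. By (\ref{fg}), $\omega^{-w}\phi_d$ is therefore a rational function of $u$ whose finite poles lie at the zeros of $\Delta$. In (\ref{ZSW}) we can replace $\CS^{J_0}_d$ by $\phi_d$, and the residue theorem gives
$Z^{J_0}_{\SW,d}[P]=[P\,\omega^{-w}\phi_d]_{u^{-1}}$.
Substitution in (\ref{ZRes}) yields (\ref{main}). Lemma \ref{LemPoly} then gives (iv) and the statement about limits.

(iv)$\Rightarrow$(i). The AD3 curves have a fixed type, and $\delta=-1/1728$.
\end{proof}

Condition (i) does not refer to the basis of $L$, so the validity of the sum rules is independent of the choice of $J_0$. They are the analogue for $b_2^+=1$ of the sum rules of \cite{MMP}. The theorem shows that, in the absence of flavor fluxes, no other rank one curve leads to further sum rules. It also shows that the correlators then have no poles at the masses where a Higgs branch opens up. Such poles do occur for $K3$ \cite{AFM}.

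\subsection{Four-manifolds satisfying the sum rules}

\begin{theorem}
\label{ThmClass}
The conditions of Theorem \ref{ThmMain} hold if $X=X'\#N\overline{\mathbb{P}}{}^2$, with $N\geq0$ and $b_2^-(X')\leq11$. In particular, they hold if $X$ is symplectic. For the blow-ups of $\mathbb{P}^2$, with $J_0$ the class of a line, one can take $\phi_d=0$.
\end{theorem}

\begin{proof}
There are no nonzero cusp forms of weight less than 12, so (ii) is empty for $n\leq11$. If $X'$ has an even lattice, then $b_2^-(X')\leq9$, and the same applies to its blow-up.

Suppose that (iii) holds for a manifold, and set $\phi=\sum_d\phi_d$. The part of degree $d$ of $\phi\,\varsigma(s)$ is a weakly holomorphic form of weight $d+2-(n+1)$. By (\ref{blowup}), it has the principal part required for the blow-up. So (iii) is preserved by blowing up.

A symplectic $X$ is obtained by blow-ups from a minimal symplectic manifold $X'$. Liu \cite{Liu} proved that a minimal symplectic four-manifold with $2\chi+3\sigma<0$ is an irrational ruled surface. Since $b_1(X')=0$, we have $9-b_2^-(X')=2\chi(X')+3\sigma(X')\geq0$.

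The last statement holds because $\SW^{J_0}=0$ in that case.
\end{proof}

\subsection{Argyres-Douglas points on a Coulomb branch}

We next consider an AD3 point inside a larger theory. Let $(f_\mu,g_\mu)$ be a holomorphic family of curves of fixed type, coprime for small $\mu\neq0$. Assume that $f_0$ and $g_0$ have exactly one common zero $u_*$, and that $\kappa=g_0'(u_*)\neq0$. Let $u(\mu)$ be the zero of $g_\mu$ near $u_*$, and assume that $f_\mu(u(\mu))=c\mu+O(\mu^2)$ with $c\neq0$. We put $v=u-u(\mu)$.

An example is $N_f=1$ SQCD with unit scale and quark mass $m_1=\frac34+\mu$:
\be
f=16u^2-12m_1,\qquad g=64u^3-72m_1u+\tfrac{27}2 .
\ee
Here $u_*=\frac34$, $\kappa=54$ and $c=12$.

\begin{theorem}
\label{ThmAD}
For every $X$ and $J$, the difference
\be
\label{jump}
\Phi^J_d[v^\ell]\big|_\mu-\Phi^J_d[v^\ell]\big|_{\mu=0},\qquad \mu\neq 0,
\ee
extends meromorphically to $\mu=0$, and is $O(|\mu|^{\min(\alpha,1)})$. If $\alpha=0$, its limit is $\kappa^{-\ell-1}$ times the integral $\Phi^J_d[u^\ell]$ of the AD3 curve. The same statements relate the SW contribution of the two colliding cusps to $Z^J_{\SW,d}[u^\ell]$ of the AD3 curve.
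\end{theorem}

\begin{proof}
The discriminant at $\mu=0$ has a double zero at $u_*$, which splits into two cusps $u_\pm(\mu)$. In (\ref{PhiRes}), the term at infinity is holomorphic in $\mu$ by Lemma \ref{LemPoly}. So is the total contribution of the other finite cusps, which is an integral over fixed circles. Hence (\ref{jump}) equals
\be
\label{jump2}
\Res_{u_*}\Omega_{u_*}\Big|_{\mu=0}-\sum_\pm\Res_{u_\pm}\Omega_{u_\pm}+O(\mu).
\ee

Put $\mu=\epsilon^4$, $v=\epsilon^6\tilde u/\kappa$ and $\omega=\tilde\omega/\epsilon$. The pair $(\epsilon^{-4}f_\mu,\epsilon^{-6}g_\mu)$ is holomorphic in $(\epsilon,\tilde u)$, and at $\epsilon=0$ it is the AD3 curve $(c,\tilde u)$. Moreover,
\[
v^\ell\omega^{-w}du=\kappa^{-\ell-1}\,\epsilon^{4\alpha}\,\tilde u^\ell\,\tilde\omega^{-w}d\tilde u .
\]
The sum over $u_\pm$ is thus $\kappa^{-\ell-1}\epsilon^{4\alpha}$ times a holomorphic function of $\epsilon$, whose value at zero is the corresponding sum for AD3. It is single-valued in $\mu$, and hence meromorphic. The same argument, with $\CS^J_d$ in place of $G^J_d$, proves the last statement of the theorem.

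At $\mu=0$ we have $\tau_{u_*}=\rho$ and $\omega^{-6}=g_0/E_6$. Therefore
\[
\Omega_{u_*}=\kappa^{w/6}\,v^{2\alpha/3-1}\left(E_6(\rho)^{-w/6}\,\widehat G^J_d(\rho,\bar\rho)+o(1)\right)dv .
\]
Its residue vanishes for $\alpha>0$. For $\alpha=0$, it is $\kappa^{-\ell-1}$ times the term at infinity in (\ref{PhiRes}) for AD3. Inserting both results in (\ref{jump2}) completes the proof.
\end{proof}

Moore and Nidaiev consider the constant term in $\mu$ of the generating series of the differences (\ref{jump}). They grade it by assigning degree 6 to the point observable and degree 1 to the surface observable. Theorem \ref{ThmAD} shows that this constant term is a polynomial of degree at most
\be
n-8=-\tfrac14(7\chi+11\sigma),
\ee
and that its part of this degree is, after rescaling, the constant term in $m$ of the AD3 integral. For $n\geq8$, that part is nonzero for suitable $J$, by (\ref{dP8}) below and (\ref{blowup}). These are conjectures 1--4 of \cite[Section 5]{MN}.

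The series in \cite{MN} uses the linearization of $u(\mu)$ and includes the polynomial part of the contact term. In degree at least $n-8$, this only adds insertions $\mu^bv^{\ell'}$ with $4b+6\ell'+d>n-8$. By the theorem, these have no constant term. Adding the SW contributions, we conclude that the two definitions (5.5) and (5.6) of the AD3 partition function in \cite{MN} agree, up to the same rescaling, whenever the limit (5.6) exists. Theorem \ref{ThmMain} determines exactly when it does.

\section{Results for individual theories}
\label{Overview}

In this section we assume that $X$ satisfies the sum rules.

\subsection{The conformal points}

For the curves in Table \ref{Tab}, $\tau=\tau_\infty$ is constant and $\omega=\omega_\infty u^{-r}$. By (\ref{main}), the massless limit exists in every direction, and equals
\be
\label{conf}
Z^J_d[u^\ell]=\begin{cases}\omega_\infty^{-w}\,\widehat F^J_d(\tau_\infty,\bar\tau_\infty),&\ell+1+rw=0,\\ 0,&\text{otherwise}.\end{cases}
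\ee
Only finitely many of these correlators are nonzero. By Lemma \ref{LemG}(b), they are smooth in $J$, so they have no walls. The central charges of these theories satisfy $2a-c=(2D-1)/4$ and $c=D-\frac56$ \cite{ST}. Using $rD=D-1$ and $\chi+\sigma=4$, the condition in (\ref{conf}) becomes
\be
\ell D+d\,(D-1)=-(2a-c)\,\chi-\tfrac32\,c\,\sigma,
\ee
which is the selection rule of the $U(1)_R$ anomaly.

\subsection{Minahan-Nemeschansky theories with masses}

The MN correlators are finite combinations of AD correlators. Let $\gamma^J_{d,\ell}$ be the correlator $Z^J_d[u^\ell]$ of the AD3 curve $(1,u)$, and let $\tilde\gamma^J_{d,\ell}$ be that of the $H_1$ curve $(u,1)$. Set $\tilde\alpha=(4\ell+d+6-n)/6$. Then
\be
\label{transfer}
\begin{split}
Z^J_d[P]&=\sum_{\ell\geq0}\gamma^J_{d,\ell}\left[\frac{P\,f^{\alpha}}{g^{\ell+1}}\right]_{u^{-1}}\qquad\text{for } H_0,\ H_2,\ {\rm MN}_6,\ {\rm MN}_8,\\
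Z^J_d[P]&=\sum_{\ell\geq0}\tilde\gamma^J_{d,\ell}\left[\frac{P\,g^{\tilde\alpha}}{f^{\ell+1}}\right]_{u^{-1}}\qquad\text{for } H_1,\ {\rm MN}_7 .
\end{split}
\ee
The sums run over those $\ell$ for which $\alpha$, respectively $\tilde\alpha$, is a non-negative integer.

To prove the first line, note that $E_4E_6^{-2/3}$ is a local coordinate at $\tau=\rho$. There is thus a convergent expansion
\be
\label{Taylor}
\widehat F^J_d(\tau,\bar\rho)=\sum_{b\geq0}c_b\,E_4^b\,E_6^{(w-4b)/6}.
\ee
Under a generator of the stabilizer of $\rho$, the function $E_6^{1/6}$ has weight one, with a primitive sixth root of unity as multiplier. The left hand side has trivial multiplier, so $c_b=0$ unless $6$ divides $w-4b$. Hence
$\omega^{-w}\widehat F^J_d(\tau,\bar\rho)=\sum_bc_b\,f^b\,g^{(w-4b)/6}$ for large $u$.

Terms with a non-negative power of $g$ are polynomials and do not contribute to (\ref{main}). The power $-\ell-1$ occurs for $b=\alpha$. Only finitely many terms contribute, since $f^3/g^2\to0$ at infinity. Taking $(f,g)=(1,u)$ identifies $c_\alpha=\gamma^J_{d,\ell}$. The second line follows in the same way, using the coordinate $E_6E_4^{-3/2}$ at $\tau=i$ and the stabilizer of order four.

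For example, ${\rm MN}_8$ has $\deg f\leq3$ and $\deg g=5$. Its partition function on $\mathbb{P}^2$, with all eight masses, is
\be
Z_0[1]=\left[c_2\,\frac{f^2}{g}+c_5\,\frac{f^5}{g^3}+c_8\,\frac{f^8}{g^5}\right]_{u^{-1}},
\ee
where the $c_b$ are the coefficients (\ref{Taylor}) of the completion of $M(\tau,0)$.

\subsection{Rational surfaces and the Barlow surface}

We now show that (\ref{conf}) is not identically zero for the AD and MN theories. Let $X=\mathbb{P}^2\#n\overline{\mathbb{P}}{}^2$ with $n>0$ even, and take $d=0$ and
$J=\sqrt{1+|t|^2}\,J_0-\sum_at_a\bfe_a$.
Since $\widehat G^{J_0}_0=0$, the function $\widehat F^J_0=\widehat G^J_0$ is given by (\ref{diff}). It is smooth, and odd in each $t_a$. Hence
\be
\widehat F^J_0=t_1\cdots t_n\left(C_n+O(|t|^2)\right).
\ee
Differentiate (\ref{diff}) once in each $t_a$ at $t=0$, and use $\theta'(0)=\eta^3$. This gives
\be
C_n=(2y)^{n/2}\,\eta^3\;\partial_s^{n-1}\sum_{l\in\mathbb{Z}+\frac12}(-1)^{l-\frac12}q^{-l^2/2}e^{-\pi(\sqrt{2y}\,l+s)^2}\,\Big|_{s=0}.
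\ee
For real $s$, the sum equals $-e^{-\pi s^2}\,\overline{\theta(\lambda s)}$, with $\lambda=2\pi\sqrt{2y}$. At $\tau=i$ and $\tau=\rho$ one has $E_2=3/(\pi y)$, so that it reduces to $-\overline{\eta^3\varsigma(\lambda s)}$. At these two points, therefore,
\be
C_n=-(2\pi)^{n-1}(2y)^{n-\frac12}\,|\eta|^6\;\overline{\varsigma^{(n-1)}(0)} .
\ee

The derivatives of $\varsigma$ are read off from (\ref{sigma}). We also use $E_6(\rho)^2=-1728\,\eta(\rho)^{24}$ and $E_4(i)^3=1728\,\eta(i)^{24}$, and the Chowla-Selberg values
\[
|\eta(\rho)|=\frac{3^{1/8}\,\Gamma(\frac13)^{3/2}}{2\pi},\qquad \eta(i)=\frac{\Gamma(\frac14)}{2\pi^{3/4}} .
\]
For $n=8$ we have $w=-6$ and $\omega_\infty^6=E_6(\rho)$. The conformal correlators $Z^J_0[1]$ of $H_0$, $Z^J_0[u]$ of $H_2$, $Z^J_0[u^3]$ of ${\rm MN}_6$ and $Z^J_0[u^4]$ of ${\rm MN}_8$ then coincide, and equal
\be
\label{dP8}
-48\,(2\pi)^7\left(\frac{\sqrt3\,\Gamma(\frac13)^3}{4\pi^2}\right)^{15}t_1\cdots t_8\,\big(1+O(|t|^2)\big).
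\ee
Here the correlator is the $u$-plane integral alone, since for $n\leq 8$ all classes with $\nu(\bfk)\geq0$ have $\bfk^2>0$, so that $\SW^J=\SW^{J_0}=0$. For $n=6$ we have $w=-4$ and $\omega_\infty^4=E_4(i)$. The correlators $Z^J_0[1]$ of $H_1$ and $Z^J_0[u^2]$ of ${\rm MN}_7$ both equal
\be
6\,(2\pi)^5\left(\frac{\Gamma(\frac14)^2}{(2\pi)^{3/2}}\right)^{11}t_1\cdots t_6\,\big(1+O(|t|^2)\big).
\ee
All six theories thus depend continuously and non-trivially on the metric, as anticipated in \cite{MN}.

The correlators also detect the smooth structure. The Barlow surface is a minimal surface of general type homeomorphic to $\mathbb{P}^2\#8\overline{\mathbb{P}}{}^2$. Its only nonzero invariants $\SW^J$ are $\pm1$, for the canonical Spin$^c$ structure and its conjugate \cite{Morgan}. Hence $\CS^{J_0}_0\equiv\pm2q^{-1}$ and $\phi_0=\pm2E_6/\eta^{24}$. At the same period point, the four correlators in (\ref{dP8}) therefore differ between the two manifolds by the constant $E_6(\rho)\,\phi_0(\rho)=\mp3456$.

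\subsection{$\CN=2$ SQCD}

For $N_f\leq3$, the point at infinity is a cusp, and $\delta$ depends only on the dynamical scale. Theorem \ref{ThmMain} then shows that the correlators are polynomial in the quark masses. This extends the finding of \cite{AFM} for $\mathbb{P}^2$ to all manifolds in Theorem \ref{ThmClass} and all period points.

As a check of (\ref{main}), take the pure theory on $\mathbb{P}^2$, with $f=16u^2-12$, $g=64u^3-72u$ and $\Delta=u^2-1$. Then $q=2^{-12}u^{-4}(1+\frac54u^{-2})+O(u^{-8})$, and (\ref{M0}) gives
\be
\begin{split}
\omega^{-2}M(\tau,0)&=\frac u3\left(1-\frac3{4u^2}\right)^{1/2}\left(1-168\,q+O(q^2)\right)\\
&=\frac u3-\frac1{8u}-\frac{19}{(8u)^3}-\frac{680}{(8u)^5}+O(u^{-7}).
\end{split}
\ee
Up to the normalization of the point class and an overall factor, the numbers $1$, $19$ and $680$ are the known $SO(3)$ Donaldson invariants of $\mathbb{P}^2$ \cite{EG}.

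\section{Concluding remarks}

We have seen that one generating function $\widehat F^J$, attached to the four-manifold and its period point, determines the correlators of all rank one curves. The theory enters only through the expansion of its curve at infinity. Asymptotically free theories probe the Fourier coefficients of the holomorphic part of $\widehat F^J$, while superconformal theories probe its Taylor coefficients at the ultraviolet coupling.

We have not proved the sum rules (\ref{sumrule}) for every smooth $X$. A counterexample would have $b_2^-\geq12$, would admit no symplectic form, and would make the AD3 limit diverge. We have also not treated flavor fluxes, manifolds with $b_1>0$, or rank one theories with undeformable singularities, whose gravitational couplings differ from those in (\ref{Phi}).

\end{document}
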